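\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sigmac}{\sigma_{\mathrm c}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of stochastic resonance in stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

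\begin{document}

\maketitle

\begin{abstract}
We study a slowly forced bistable reaction--diffusion equation on the circle,
perturbed by space-time white noise. Berglund and Nader identified a threshold
for the noise intensity, below which transitions between the stable states are
exponentially unlikely, and above which their absence is exponentially
unlikely. We give a short, self-contained proof of this result, including the
concentration estimates in $H^s$ for all $s\in(0,\frac12)$. The
infinite-dimensional part reduces to a pathwise energy estimate and Fernique's
theorem. Each of the two noise regimes then follows from It\^o's formula for one
explicit function of one variable. The argument also gives concentration in the
supremum norm, and removes a logarithm from the strong-noise exponent.
\end{abstract}

\leftline{\small 2020 {\it Mathematical Subject Classification.\/}
60H15, 60G17 (primary), 34F15, 37H20 (secondary)}


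\section{Introduction}

A periodic force that is too weak to move a bistable system from one state to
the other may succeed with the help of noise, and the system then switches
almost periodically. This effect, called stochastic resonance, was first put
forward in connection with the ice ages~\cite{BSV,Nicolis}. Its mathematical
theory is surveyed in~\cite{HIPP}.

For the scalar equation
\[
 \mathrm{d}X_t = \bigl[X_t - X_t^3 + (A_{\mathrm c}-\delta)\cos(\eps t)\bigr]\dd t
 + \sigma\dd W_t\;,
 \qquad A_{\mathrm c} = \frac{2}{3\sqrt3}\;,
\]
each potential well nearly merges with the saddle once per period when $\delta$
is small. Berglund and Gentz~\cite{BG} showed that switching sets in at the
noise intensity
\[
 \sigmac = (\delta\vee\eps)^{3/4}\;.
\]
Berglund and Nader~\cite{BN} proved that the same threshold governs stochastic
partial differential equations (SPDEs)
\begin{equation}
\label{eq:intro}
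 \mathrm{d}\phi = \bigl[\Delta\phi + f(\eps t,\phi)\bigr]\dd t + \sigma\dd W
\end{equation}
on a circle, where $\mathrm{d}W$ is space-time white noise. Their result consists
of four estimates, Theorems~2.4, 2.9, 2.10 and~2.11 of~\cite{BN}.

The proof in~\cite{BN} treats each Fourier mode of a linearised equation on its
own partition of time, and sums the resulting bounds. The nonlinearity is
handled by product and composition estimates in fractional Sobolev spaces. The
strong-noise regime needs two further arguments based on restarting the
process, one of which follows a crossing of the barrier in three stages.
Several probabilistic estimates are taken from~\cite{BG}. Concentration near
stable branches has since been obtained in dimensions two and
three~\cite{BN2,Faure} and for fractional noise~\cite{BB}, but we know of no
other proof of the threshold for~\eqref{eq:intro}.

In this work we prove all four estimates without using any result of~\cite{BN}
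or~\cite{BG}. Write $\phi_0$ for the spatial mean of $\phi$, and
$\phi_\perp=\phi-\phi_0$.

\begin{itemize}
\item Theorems~\ref{thm:stable} and~\ref{thm:perp} bound the distance to a
stable branch and the size of $\phi_\perp$. By the mean value theorem, both
quantities solve a linear equation with a bounded random potential. An energy
estimate bounds them, path by path, by a single stationary Gaussian field.

\item Theorem~\ref{thm:weak} confines $\phi_0$ to a strip when the noise is
weak. It follows from It\^o's formula for a primitive of $\e^{y^2/2}-1$.

\item Theorem~\ref{thm:strong} shows that strong noise causes a transition. Near
the bifurcation the drift is concave, so that $\phi_\perp$ can only push the
mean towards the other well. The theorem follows from It\^o's formula for
$\e^{-A\arctan y}$. Its exponent has order $\sigma^{4/3}/\eps$, compared with
$\sigma^{4/3}/(\eps\log\sigma^{-1})$ in~\cite{BN}.
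\end{itemize}

The splitting $\phi=\phi_0+\phi_\perp$, the strips and the scalings are those
of~\cite{BG,BN}, and our tools are classical. Subtracting a stochastic
convolution is standard~\cite{DZ}, and is done in the present context
in~\cite{BN2}. The use of the spectral gap of $\Delta$ against the Lipschitz
constant of $f$ goes back to Conway, Hoff and Smoller~\cite{CHS}. For Lyapunov
functions in exit problems, see~\cite{Khas}. The function $\arctan y$ is the
Pr\"ufer angle of the Riccati diffusion
$\mathrm{d}y=(b-y^2)\dd t+\mathrm{d}W$, known from random Schr\"odinger
operators~\cite{FL,AD}. Our contribution is the choice of test functions, and
the observation that these tools suffice.

Section~\ref{sec:results} states the results and compares them with those
of~\cite{BN}. Sections~\ref{sec:stable} and~\ref{sec:bif} give the proofs, away
from and near bifurcations respectively. Appendix~\ref{app} states the three
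textbook facts that we quote.

\subsection*{Notations}

The parameters $\eps,\sigma>0$ and $\delta\ge0$ are always assumed to be small
enough, and constants never depend on them. The symbols $\lesssim$, $\asymp$ and
$\cO$ denote bounds up to such constants. We use $\wedge$ and $\vee$ for minimum
and maximum, and set $\inf\varnothing=+\infty$.


\section{Main results}
\label{sec:results}

\subsection{The set-up}

On the slow time scale, equation~\eqref{eq:intro} reads
\begin{equation}
\label{eq:SPDE}
 \mathrm{d}\phi = \frac1\eps\bigl[\Delta\phi + f(t,\phi)\bigr]\dd t
 + \frac{\sigma}{\sqrt\eps}\dd W\;,
\end{equation}
with $t$ in a compact interval $I$ and $x\in\R/L\Z$. The map
$\phi\mapsto\sqrt L\,\phi(L\,\cdot)$ preserves Fourier coefficients and white
noise, and replaces $f$ by $\sqrt Lf(t,\cdot/\sqrt L)$. We may therefore work on
$\T=\R/\Z$, with $\Delta=L^{-2}\partial_x^2$. The eigenvalues of $-\Delta$ are
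$\mu_k=(2\pi k/L)^2$, $k\in\Z$, and
\[
 \norm{\phi}_{H^s}^2=\sum_{k\in\Z}(1+k^2)^s\phi_k^2\;,\qquad
 \phi_0=\int_\T\phi\dd x\;,\qquad \phi_\perp=\phi-\phi_0\;,
\]
where the $\phi_k$ are the coefficients in the real orthonormal Fourier basis.
We fix $s\in(0,\frac12)$, on which constants may depend. \emph{A statement
involving $\norm{\cdot}$ without subscript holds both for the $H^s$ norm and
for the $L^\infty$ norm.} In either case
\begin{equation}
\label{eq:norms}
 \norm{\cdot}_{L^2}\le\norm{\cdot}\lesssim\norm{\cdot}_{H^1}\;,
\end{equation}
and the heat semigroup $\e^{u\Delta}$ is a contraction.

\begin{assumption}[Global behaviour of the drift term]
\label{ass:global}
The function $f$ is of class $\cC^1$, and $\partial_\phi f\le K$ on $I\times\R$
for a constant $K\ge0$.
\end{assumption}

We make this assumption throughout. It follows from~\cite[Assumption~2.1]{BN},
where $f$ is a polynomial of odd degree with negative leading coefficient, plus
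a $\cC^1$ function with bounded $\phi$-derivative. Solutions are understood in
the mild sense; see Appendix~\ref{app}.

\subsection{The stable case}

Here $I=[0,T]$.

\begin{assumption}[Stable case]
There are a continuous function $\phi^*:I\to\R$ and a constant $a_->0$ such that
$f(t,\phi^*(t))=0$ and $\partial_\phi f(t,\phi^*(t))\le-a_-$ on $I$.
\end{assumption}

\begin{prop}[Deterministic dynamics]
\label{prop:det}
For $\sigma=0$, equation~\eqref{eq:SPDE} has a solution $\bar\phi$ with
$\norm{\bar\phi(t)-\phi^*(t)}_{H^1}\lesssim\eps$ on $I$.
\end{prop}

\begin{theorem}[Concentration near a stable branch]
\label{thm:stable}
Let $\bar\phi$ be any such solution, and let $\phi(0)=\bar\phi(0)$. There are
constants $\kappa,h_0>0$ such that for $0<h\le h_0$ and $0<t\le T$,
\[
 \fP\Bigl\{\sup_{[0,t]}\norm{\phi-\bar\phi}\ge h\Bigr\}
 \le 2\Bigl\lceil\frac t\eps\Bigr\rceil\e^{-\kappa h^2/\sigma^2}\;.
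\]
\end{theorem}

\subsection{Bifurcations and avoided bifurcations}

Now $I=[-T_0,T_0]$, and $f$ depends on $\delta$. The constant $K$, the local
bounds on $f$ and its derivatives, and the following conditions are understood
to be uniform in $\delta$.

\begin{assumption}[Bifurcation point]
The function $f$ is of class $\cC^3$, and for some $a_1>0$,
\[
 f(t,0)=\delta+a_1t^2+\cO(\abs{t}^3)\;,\qquad
 \partial_\phi f(t,0)=\cO(t^2)\;,\qquad
 \partial_{\phi\phi}f(0,0)<0\;.
\]
\end{assumption}

By Taylor's formula, there are constants $m,M>0$ such that
\begin{gather}
\label{eq:parabola}
 m(\delta+t^2)-My^2\le f(t,y)\le M(\delta+t^2)-my^2\;,\\
\label{eq:derivatives}
 \abs{\partial_\phi f(t,y)}\le\tfrac12\mu_1\;,\qquad
 -M\le\partial_{\phi\phi}f(t,y)\le-m
\end{gather}
near the origin. We fix a small $d\in(0,1]$, and then any $T_0$ that is small
enough given $d$, so that these bounds hold on $I\times[-4d,4d]$ and
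\begin{equation}
\label{eq:down}
 f(t,y)\le-\tfrac12md^2\qquad\text{on $I\times[d,4d]$\;.}
\end{equation}

Let $\bar\phi_0$ solve $\eps\dot{\bar\phi}_0=f(t,\bar\phi_0)$ with
$\bar\phi_0(-T_0)\asymp T_0$, the implied constants being independent of $T_0$.
This includes the solution tracking the stable branch that is used in~\cite{BN}.
Set
\[
 \bar a(t)=\partial_\phi f(t,\bar\phi_0(t))\;,\qquad
 \bar\alpha(t,t_1)=\int_{t_1}^t\bar a(u)\dd u\;,
\]
and define $\zeta$ and $\hat\zeta$ by
\begin{equation}
\label{eq:zeta}
 \eps\dot\zeta=2\bar a\zeta+1\;,\qquad
 \zeta(-T_0)=\frac1{2\abs{\bar a(-T_0)}}\;,\qquad
 \hat\zeta(t)=\sup_{[-T_0,t]}\zeta\;.
\end{equation}
The next estimates are due to~\cite{BG}. We include a short proof.

\begin{prop}[Deterministic dynamics near the origin]
\label{prop:detbif}
Let $\ell(t)=(t^2+\delta+\eps)^{1/2}$. On $I$ one has
\[
 \bar\phi_0\asymp-\bar a\asymp1/\zeta\asymp\ell
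 \qquad\text{and}\qquad \bar\phi_0\le d/2\;.
\]
\end{prop}

In particular $\abs{\bar a}\gtrsim\sqrt\eps$, which gives
\begin{equation}
\label{eq:prefactor}
 2\Bigl\lceil\frac{t-t_1}\eps\Bigr\rceil
 \le2+\frac{\abs{\bar\alpha(t,t_1)}}{4\eps^2}
 \qquad\text{for $t_1<t$\;.}
\end{equation}
We denote by $\tau_{\cB_0(h)}$ and $\tau_{\cB_\perp(h_\perp)}$ the first-exit
times from the sets
\[
 \cB_0(h)=\bigl\{(t,\phi):\abs{\phi_0-\bar\phi_0(t)}<h\sqrt{\zeta(t)}\bigr\}\;,
 \qquad
 \cB_\perp(h_\perp)=\bigl\{(t,\phi):\norm{\phi_\perp}_{H^s}<h_\perp\bigr\}\;,
\]
and we put $\tau_{3d}=\inf\{t:\abs{\phi_0(t)}>3d\}$.

\begin{theorem}[The transverse part]
\label{thm:perp}
Let $\phi(-T_0)=\bar\phi_0(-T_0)$. There is a constant $\kappa>0$ such that for
$0<h_\perp\le d$ and $-T_0<t\le T_0$,
\[
 \fP\Bigl\{\sup_{[-T_0,\,t\wedge\tau_{3d}]}\norm{\phi_\perp}\ge h_\perp\Bigr\}
 \le2\Bigl\lceil\frac{t+T_0}\eps\Bigr\rceil\e^{-\kappa h_\perp^2/\sigma^2}\;.
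\]
\end{theorem}

\begin{theorem}[The mean near $\bar\phi_0$]
\label{thm:weak}
Let $\phi(-T_0)=\bar\phi_0(-T_0)$. There is a constant $h_0>0$ such that for
$t\in I$, $0<h\le h_0\hat\zeta(t)^{-3/2}$ and
$0<h_\perp\le h\hat\zeta(t)^{1/2}$,
\begin{equation}
\label{eq:weak}
 \fP\bigl\{\tau_{\cB_0(h)}\le t\wedge\tau_{\cB_\perp(h_\perp)}\bigr\}
 \le\Bigl(\frac{\abs{\bar\alpha(t,-T_0)}}{\eps^2}+2\Bigr)
 \e^{-\kappa h^2/(2\sigma^2)}\;,
\end{equation}
where $\kappa=1-\cO(\eps)-\cO(h\hat\zeta(t)^{3/2})$. The same bound holds for
any initial condition in $\cB_0(h)\cap\cB_\perp(h_\perp)$, if only times after
$-T_0+C\eps\abs{\log\eps}$ are counted in $\tau_{\cB_0(h)}$, for a suitable
constant $C$.
\end{theorem}

\begin{theorem}[Strong-noise regime]
\label{thm:strong}
For every $c_1>0$ there are constants $\kappa,\eta>0$ with the following
property. Let $\sigma\ge\delta^{3/4}$ and $-T_0\le t_0<t\le T_0$, and let
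$\abs J$ be the length of $J=[t_0,t]\cap[-c_1\sigma^{2/3},c_1\sigma^{2/3}]$. If
$\abs{\phi_0(t_0)}\le d$ and $\norm{\phi_\perp(t_0)}_{L^2}\le\eta$, then
\begin{equation}
\label{eq:strong}
 \fP\bigl\{\phi_0>-d\text{ on }[t_0,t]\bigr\}
 \le\frac32\exp\Bigl\{-\kappa\frac{\sigma^{2/3}\abs J}{\eps}\Bigr\}
 +2\Bigl\lceil\frac{t-t_0}\eps\Bigr\rceil\e^{-\kappa/\sigma^2}\;.
\end{equation}
\end{theorem}

Once the mean has reached $-d$, the drift completes the transition.

\begin{prop}[Reaching a lower level]
\label{prop:d0}
Assume that $f\le-f_0$ on $I\times[-d_0,-d]$ for constants $f_0>0$ and $d_0>d$.
There are constants $\tilde c,\tilde\eta,\tilde\kappa>0$ such that, if
$t_0\in[-T_0,T_0-\tilde c\eps]$, $\phi_0(t_0)=-d$ and
$\norm{\phi_\perp(t_0)}_{L^2}\le\tilde\eta$, then
\[
 \fP\Bigl\{\max_x\phi(t_0+\tilde c\eps,x)\ge-d_0\Bigr\}
 \le\e^{-\tilde\kappa/\sigma^2}\;.
\]
\end{prop}

Together, these results give the threshold.

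\begin{cor}[Critical noise intensity]
\label{cor:main}
Let $\phi(-T_0)=\bar\phi_0(-T_0)$. For some constant $\kappa>0$,
\begin{equation}
\label{eq:below}
 \fP\Bigl\{\min_{I\times\T}\phi\le0\Bigr\}
 \lesssim\eps^{-2}\e^{-\kappa\sigmac^2/\sigma^2}\;.
\end{equation}
If $\sigma\ge\sigmac$, and $d_0$ is as in Proposition~\ref{prop:d0}, then
\begin{equation}
\label{eq:above}
 \fP\Bigl\{\max_x\phi(t,x)\ge-d_0\ \ \forall t\in[-T_0,\sigma^{2/3}]\Bigr\}
 \lesssim\e^{-\kappa\sigma^{4/3}/\eps}+\eps^{-1}\e^{-\kappa/\sigma^2}\;.
\end{equation}
\end{cor}

\subsection{Discussion}

We check that these statements contain the four theorems of~\cite{BN}.

Theorems~\ref{thm:stable} and~\ref{thm:perp} give~\cite[Theorems~2.4
and~2.9]{BN}, without the restriction $h\lesssim\eps^\nu$ and the error
$\cO(h/\eps^\nu)$ that appear there. Theorem~\ref{thm:weak}
is~\cite[Theorem~2.10]{BN}, with the same prefactor and the same sharp leading
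constant in the exponent.

In~\cite[Theorem~2.11]{BN} one has $\sigma\ge\sigmac$, $t_0=-c_1\sigma^{2/3}$ and
$J=[t_0,t]$. It is assumed there that $\bar\phi_0+h\sqrt\zeta\le d$ on $J$, and
the solution starts with $\abs{\phi_0}\le d$ and
$\norm{\phi_\perp}_{H^s}<h_\perp\lesssim\sigma^{2/3}$. Hence
Theorem~\ref{thm:strong} applies. The bound to be obtained is
\begin{equation}
\label{eq:BN}
 \frac32\exp\Bigl\{-\kappa\frac{\hat\alpha(t,t_0)}{\eps\log\sigma^{-1}}\Bigr\}
 +\Bigl(\frac{\abs{\bar\alpha(t,t_0)}}{\eps^2}+2\Bigr)\e^{-\kappa h^2/\sigma^2}\;,
\end{equation}
where $\hat\alpha$ is the analogue of $\bar\alpha$ for the unstable branch.
Proposition~\ref{prop:detbif}, applied to $f(-t,-\phi)$, gives
$\hat\alpha(t,t_0)\lesssim\int_J\ell\lesssim\sigma^{2/3}\abs J$. Moreover
$h\le d/\sqrt\zeta\lesssim1$. By~\eqref{eq:prefactor}, the right-hand side
of~\eqref{eq:strong} is thus at most~\eqref{eq:BN}, with a smaller $\kappa$ in
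the latter. Finally, Proposition~\ref{prop:d0} gives the complementary
result~\cite[Proposition~2.13]{BN} for $h_\perp\le\tilde\eta$.

In three places, the statements of~\cite{BN} have to be read together with
their proofs.

\begin{itemize}
\item The parameter $h$ is not quantified in~\cite[Theorem~2.9]{BN}. The proof
there uses that $\phi_0$ is small on $\cB_0(h)$. We read the statement in this
way, so that $\tau_{\cB_0(h)}\le\tau_{3d}$.

\item The event printed in~\cite[Theorem~2.11]{BN} is that $\phi_0>-d$ up to
time $t\wedge\tau_{\cB_\perp(h_\perp)}$. Its probability tends to $1$ as
$h_\perp\to0$, while~\eqref{eq:BN} does not depend on $h_\perp$. The intended
event is that $\phi_0>-d$ and $\norm{\phi_\perp}_{H^s}<h_\perp$ up to time $t$,
and it is contained in the event in~\eqref{eq:strong}. The same remark applies
to~\cite[Proposition~2.13]{BN}.

\item The term $\cO(\eps)$ in~\eqref{eq:weak} is absent from the statement
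of~\cite[Theorem~2.10]{BN}, but present in the last step of its proof. Our
bound~\eqref{eq:sharp} shows that it can be dropped when $\eps h^2/\sigma^2$ is
small. We only sketch why some such term is needed in general, since nothing
below depends on this. Let $\sigma\to0$ with $R=h/\sigma=\eps^{-2}$ fixed. The
normalised mean becomes an Ornstein--Uhlenbeck process, observed for a time of
order $1/\eps$. It reaches level $R$ at a rate of order
$R\e^{-R^2/2}$~\cite{Pickands}, which produces a prefactor $\eps^{-3}$.
\end{itemize}

The proof in~\cite{BN} provides one piece of information that ours does not,
namely an explicit dependence of the constants on $s$. This is not part of the
theorems stated there.


\section{Proofs: the stable case}
\label{sec:stable}

By uniform continuity, we can fix $h_0>0$ such that
\begin{equation}
\label{eq:tube}
 \partial_\phi f(t,y)\le-\tfrac12a_-
 \qquad\text{whenever $\abs{y-\phi^*(t)}\le2h_0$\;.}
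\end{equation}

\subsection{Deterministic case}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\bar\phi$ be constant in space, with $\eps\dot{\bar\phi}=f(t,\bar\phi)$ and
$\bar\phi(0)=\phi^*(0)$. The implicit function theorem shows that $\phi^*$ is
$\cC^1$. If $a_-C>2\sup\abs{\dot\phi^*}$, then by~\eqref{eq:tube} the functions
$\phi^*\pm C\eps$ are a supersolution and a subsolution, and $\bar\phi$ stays
between them.
\end{proof}

\subsection{Stochastic case}

Extend $W$ to all real times, and let $Z$ be the stationary solution of
\[
 \mathrm{d}Z=\frac1\eps(\Delta-1)Z\dd t+\frac\sigma{\sqrt\eps}\dd W\;.
\]
We measure the size of the noise by
$Z^*_{t_1,t}=\sup_{[t_1,t]}\bigl(\norm Z_{L^\infty}\vee\norm Z_{H^s}\bigr)$.

\begin{lemma}[Gaussian tail]
\label{lem:gauss}
There is a constant $\kappa_0>0$ such that for all $t_1<t$ and $h>0$,
\[
 \fP\{Z^*_{t_1,t}\ge h\}
 \le2\Bigl\lceil\frac{t-t_1}\eps\Bigr\rceil\e^{-\kappa_0h^2/\sigma^2}\;.
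\]
\end{lemma}

\begin{proof}
The field $Y(u,x)=\sigma^{-1}Z(\eps u,x)$ is centred, Gaussian and stationary in
both variables, and its law depends neither on $\eps$ nor on $\sigma$. For
$\abs u,\abs x\le1$,
\[
 \E\abs{Y(u,x)-Y(0,0)}^2
 =\sum_{k\in\Z}\frac{1-\e^{-(1+\mu_k)\abs u}\cos(2\pi kx)}{1+\mu_k}
 \lesssim\sum_{k\in\Z}\frac1{1+k^2}\wedge(\abs u+x^2)
 \lesssim\abs u^{1/2}+\abs x\;.
\]
By Kolmogorov's criterion, $Y$ belongs almost surely to
$\cC([0,1],\cC(\T)\cap H^s)$. Its norm in this space is $Z^*_{0,\eps}/\sigma$, so
Fernique's theorem gives
$\fP\{Z^*_{0,\eps}\ge h\}\le2\e^{-\kappa_0h^2/\sigma^2}$. Now cover $[t_1,t]$ by
intervals of length $\eps$ and use stationarity.
\end{proof}

The next lemma covers two cases. Either $\Pi$ is the identity and $\mu=0$, or
$\Pi\phi=\phi_\perp$ and $\mu=\mu_1$. In both cases,
$\langle v,\Delta v\rangle\le-\mu\norm v_{L^2}^2$ whenever $v=\Pi v$. The lemma
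holds path by path, so the time interval may be random.

\begin{lemma}[Pathwise estimate]
\label{lem:energy}
Suppose that $\psi=\Pi\psi$ satisfies
\begin{equation}
\label{eq:linear}
 \mathrm{d}\psi=\frac1\eps\bigl[\Delta\psi+\Pi(q\psi)\bigr]\dd t
 +\frac\sigma{\sqrt\eps}\,\Pi\dd W\;,
\end{equation}
where $\abs q\le Q$ and $q\le\mu-a$ on $[t_1,t]\times\T$, for constants $a,Q>0$.
Then
\[
 \sup_{[t_1,t]}\norm\psi\le C_1\bigl(\norm{\psi(t_1)}+Z^*_{t_1,t}\bigr)\;,
\]
where $C_1\ge1$ depends only on $a$, $Q$ and $L$.
\end{lemma}

\begin{proof}
All suprema are taken over $[t_1,t]$. Write $\psi=z+v$, with
\[
 z(t')=\Pi Z(t')+\e^{(t'-t_1)(\Delta-1)/\eps}\bigl[\psi(t_1)-\Pi Z(t_1)\bigr]\;.
\]
Then $\sup\norm z\le\norm{\psi(t_1)}+4Z^*_{t_1,t}$, and $v=\Pi v$ solves
\begin{equation}
\label{eq:v}
 \eps\partial_tv=(\Delta-1)v+\Pi[(1+q)(z+v)]\;,\qquad v(t_1)=0\;.
\end{equation}
The forcing term is bounded in $L^2$, so we may test the equation against $v$:
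\[
 \frac\eps2\frac{\mathrm d}{\mathrm dt}\norm v_{L^2}^2
 =\langle v,(\Delta+q)v\rangle+\langle v,(1+q)z\rangle
 \le-a\norm v_{L^2}^2+(1+Q)\norm v_{L^2}\norm z_{L^2}\;.
\]
Hence $\sup\norm v_{L^2}\le a^{-1}(1+Q)\sup\norm z_{L^2}$. Next, we have
\begin{equation}
\label{eq:heat}
 \norm{\e^{u\Delta}}_{L^2\to H^1}=\sup_k\,(1+k^2)^{1/2}\e^{-\mu_ku}
 \lesssim1+u^{-1/2}\;.
\end{equation}
Duhamel's formula for~\eqref{eq:v} therefore yields
\[
 \sup\norm v_{H^1}
 \lesssim\sup\norm{z+v}_{L^2}\int_0^\infty(1+u^{-1/2})\e^{-u}\dd u
 \lesssim\sup\norm z_{L^2}\;,
\]
and the claim follows from~\eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The difference $\psi=\phi-\bar\phi$ satisfies~\eqref{eq:linear}, with $\Pi$ the
identity and $q=\int_0^1\partial_\phi f(\cdot,\bar\phi+\theta\psi)\dd\theta$.
Let $\tau$ be the first time at which $\norm\psi_{L^\infty}=h_0$.
By~\eqref{eq:tube}, Lemma~\ref{lem:energy} applies on $[0,t\wedge\tau]$ with
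$a=\frac12a_-$. If $Z^*_{0,t}<h/C_1$, it gives $\sup\norm\psi<h\le h_0$ on this
interval for both norms, and in particular $\tau>t$. Lemma~\ref{lem:gauss}
concludes the proof.
\end{proof}


\section{Proofs: bifurcations}
\label{sec:bif}

\subsection{Deterministic case}

\begin{proof}[Proof of Proposition~\ref{prop:detbif}]
In this proof, constants do not depend on $T_0$, and $\delta+\eps\le T_0^2$. Note
that $\eps\abs{\dot\ell}\le\eps\le\ell^2$. For a large constant $\Lambda$, and
$T_0$ so small that $\Lambda\ell\le d/2$, the bound~\eqref{eq:parabola} gives
\[
 f(t,\Lambda\ell)\le(M-m\Lambda^2)\ell^2<\eps\Lambda\dot\ell\;.
\]
Thus $\Lambda\ell$ is a supersolution. For small $c>0$, the function
$y=c(2\ell-t)\in[c\ell,3c\ell]$ is a subsolution. Indeed,
$\eps\dot y\le c(2\abs t\sqrt\eps-\eps)\le c(2t^2-\frac12\eps)$, so that
\[
 f(t,y)-\eps\dot y\ge(m-2c)(\delta+t^2)+\tfrac12c\eps-9Mc^2\ell^2>0\;.
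\]
Hence $c\ell\le\bar\phi_0\le\Lambda\ell\le d/2$. Since
$\partial_\phi f(t,0)=\cO(t^2)$, it follows from~\eqref{eq:derivatives} that
$-\bar a\asymp\ell$.

The function $\chi=1/\zeta$ solves $\eps\dot\chi=\chi(2\abs{\bar a}-\chi)$. A
large multiple of $\ell$ is again a supersolution, whence $1/\zeta\lesssim\ell$.
Conversely, the average of $\abs u$ over an interval with endpoint $t$ is at
least $\abs t/4$, so that $-2\bar\alpha(t,t_1)\ge c'\ell(t)(t-t_1)$ for some
$c'>0$. Solving~\eqref{eq:zeta}, we get
\[
 \zeta(t)\le\zeta(-T_0)
 +\frac1\eps\int_{-T_0}^t\e^{-c'\ell(t)(t-t_1)/\eps}\dd t_1
 \lesssim\frac1{\ell(t)}\;.\qedhere
\]
\end{proof}

\subsection{Stochastic case}

Integrating~\eqref{eq:SPDE} over $\T$ gives
\begin{equation}
\label{eq:mean}
 \mathrm{d}\phi_0=\frac1\eps\Bigl[\int_\T f(t,\phi)\dd x\Bigr]\dd t
 +\frac\sigma{\sqrt\eps}\dd W_0\;,
\end{equation}
where $W_0$ is a standard Brownian motion. From now on, $C_1$ is the constant of
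Lemma~\ref{lem:energy} for $a=Q=\frac12\mu_1$.

\subsubsection{Pathwise estimates}

\begin{lemma}[Transverse part]
\label{lem:perp}
If $\abs{\phi_0}\le3d$ on $[t_1,t]$ and
$C_1(\norm{\phi_\perp(t_1)}_{L^\infty}+Z^*_{t_1,t})<d$, then
\[
 \sup_{[t_1,t]}\norm{\phi_\perp}
 \le C_1\bigl(\norm{\phi_\perp(t_1)}+Z^*_{t_1,t}\bigr)\;.
\]
\end{lemma}

\begin{proof}
The projection $\Pi\phi=\phi_\perp$ annihilates constants. Therefore
\[
 \Pi f(\cdot,\phi)=\Pi\bigl[f(\cdot,\phi)-f(\cdot,\phi_0)\bigr]
 =\Pi(q\phi_\perp)\;,\qquad
 q=\int_0^1\partial_\phi f(\cdot,\phi_0+\theta\phi_\perp)\dd\theta\;,
\]
and $\phi_\perp$ satisfies~\eqref{eq:linear}. Until
$\norm{\phi_\perp}_{L^\infty}$ reaches $d$, we have $\abs q\le\frac12\mu_1$
by~\eqref{eq:derivatives}, and Lemma~\ref{lem:energy} applies. Its $L^\infty$
version shows that $d$ is not reached on $[t_1,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perp}]
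By Lemma~\ref{lem:perp}, the event in question implies
$Z^*_{-T_0,t}\ge h_\perp/C_1$. Apply Lemma~\ref{lem:gauss}.
\end{proof}

The following lemma gives Proposition~\ref{prop:d0}, and will also allow us to
treat unbounded initial conditions.

\begin{lemma}[Times of order $\eps$]
\label{lem:short}
Fix $u>0$, and let $t_1=t_0+u\eps$. Let $\xi$ solve $\eps\dot\xi=f(t,\xi)$ with
$\xi(t_0)=\phi_0(t_0)\in[-1,1]$. If $Z^*_{t_0,t_1}\le1$, then, with a constant
depending on $u$,
\[
 \norm{\phi(t_1)-\xi(t_1)}_{L^\infty}
 \lesssim\norm{\phi_\perp(t_0)}_{L^2}+Z^*_{t_0,t_1}\;.
\]
\end{lemma}

\begin{proof}
Assumption~\ref{ass:global} and Gronwall's inequality give $\xi=\cO(1)$ on
$[t_0,t_1]$. The function $v=\phi-\xi-Z$ solves
$\eps\partial_tv=\Delta v+qv+g$, where
\[
 q=\int_0^1\partial_\phi f(\cdot,\xi+Z+\theta v)\dd\theta\le K\;,\qquad
 g=f(\cdot,\xi+Z)-f(\cdot,\xi)+Z=\cO(Z^*_{t_0,t_1})\;.
\]
Since $v(t_0)=\phi_\perp(t_0)-Z(t_0)$, the claim follows from the maximum
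principle~\eqref{eq:max}, together with~\eqref{eq:heat} and~\eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d0}]
Choose a constant $d_1>d_0$ such that $f\le-\frac12f_0$ on $I\times[-d_1,-d]$,
and let $\tilde c=2d_1/f_0$. Then $\xi(t_0+\tilde c\eps)\le-d_1$. If
$\tilde\eta$ is small and $Z^*_{t_0,t_0+\tilde c\eps}\le\tilde\eta$,
Lemma~\ref{lem:short} gives $\phi(t_0+\tilde c\eps,x)<-d_0$ for all $x$. Apply
Lemma~\ref{lem:gauss}, whose prefactor is absorbed because $\sigma$ is small.
\end{proof}

\subsubsection{Weak noise}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We abbreviate $\hat\zeta=\hat\zeta(t)$ and $\alpha=\abs{\bar\alpha(t,-T_0)}$.
Since $\hat\zeta\gtrsim1$, both $h$ and $h\hat\zeta^{1/2}$ are $\cO(h_0)$. For
small $h_0$ we thus have $\abs{\phi_0}\le d$ up to time
$t\wedge\tau_{\cB_0(h)}$. Let
\[
 \tau=t\wedge\tau_{\cB_0(h)}\wedge\tau_{\cB_\perp(h_\perp)}
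 \wedge\inf\{t':\norm{\phi_\perp(t')}_{L^\infty}\ge d\}\;.
\]
By Lemma~\ref{lem:perp}, the event in~\eqref{eq:weak} implies that
$\tau=\tau_{\cB_0(h)}$ or $Z^*_{-T_0,t}\ge d/(2C_1)$. For small $h_0$,
Lemma~\ref{lem:gauss} and~\eqref{eq:prefactor} give
\begin{equation}
\label{eq:bad}
 \fP\Bigl\{Z^*_{-T_0,t}\ge\frac d{2C_1}\Bigr\}
 \le\Bigl(2+\frac\alpha{4\eps^2}\Bigr)\e^{-h^2/(2\sigma^2)}\;.
\end{equation}

It remains to bound $\fP\{\tau=\tau_{\cB_0(h)}\}$. Let $X=\phi_0-\bar\phi_0$.
Expanding $f$ around $\bar\phi_0$ in~\eqref{eq:mean}, we find that up to time
$\tau$,
\begin{equation}
\label{eq:X}
 \mathrm{d}X=\frac1\eps(\bar aX+r)\dd t+\frac\sigma{\sqrt\eps}\dd W_0\;,\qquad
 \abs r\le\frac M2\bigl(X^2+\norm{\phi_\perp}_{L^2}^2\bigr)\le Mh^2\hat\zeta\;.
\end{equation}
By~\eqref{eq:zeta}, the normalised process $w=X/(\sigma\sqrt\zeta)$ satisfies
\[
 \mathrm{d}w=\frac{-w+\tilde r}{2\eps\zeta}\dd t
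 +\frac{\mathrm{d}W_0}{\sqrt{\eps\zeta}}\;,\qquad
 \abs{\tilde r}=\frac{2\abs r\sqrt\zeta}\sigma\le\frac{\theta h}\sigma\;,
\]
where $\theta=2Mh\hat\zeta^{3/2}\le\frac12$. Set $R=(1-\theta)h/\sigma$. We will
obtain~\eqref{eq:weak} with $\kappa\le(1-\theta)^2$. Since $2\e^{-1/2}>1$, we may
therefore assume that $R\ge1$.

Consider the function
\[
 F(z)=\int_0^{z\vee0}\bigl(\e^{y^2/2}-1\bigr)\dd y\;.
\]
It is of class $\cC^2$, nondecreasing, zero on $(-\infty,0]$, and satisfies
$F''(z)-zF'(z)=z\vee0$. Put $z=\abs w-\theta h/\sigma$. Then $F(z)$ is a $\cC^2$
function of $w$, and it vanishes initially. By It\^o's formula, its drift up to
time $\tau$ is at most
\[
 \frac{F''(z)-zF'(z)}{2\eps\zeta}\le\frac R{2\eps\zeta}\;,
\]
and its martingale part has a bounded integrand. If $\tau=\tau_{\cB_0(h)}$, then
$z(\tau)=R$. Taking expectations, we obtain
\[
 F(R)\,\fP\{\tau=\tau_{\cB_0(h)}\}
 \le\frac R{2\eps}\int_{-T_0}^t\frac{\mathrm{d}u}{\zeta(u)}
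 \lesssim\frac{R\alpha}\eps\;.
\]
For $R\ge1$ we have
$RF(R)\ge\int_0^Ry(\e^{y^2/2}-1)\dd y=\e^{R^2/2}-1-\frac12R^2\gtrsim\e^{R^2/2}$.
Hence, for a constant $C_2$,
\begin{equation}
\label{eq:sharp}
 \fP\{\tau=\tau_{\cB_0(h)}\}\le C_2\frac\alpha\eps R^2\e^{-R^2/2}
 \le\frac\alpha{4\eps^2}\e^{-(1-8C_2\eps)R^2/2}\;,
\end{equation}
where the last step uses $x\le\e^x$ with $x=4C_2\eps R^2$. Adding~\eqref{eq:bad}
proves~\eqref{eq:weak} with $\kappa=(1-8C_2\eps)(1-\theta)^2$, and even with the
prefactor $2+\alpha/(2\eps^2)$.

For a general initial condition, let $t_1=-T_0+\eps$. Outside an event of
probability at most $2\e^{-h^2/\sigma^2}$, we have
$Z^*_{-T_0,t_1}\le h/\sqrt{\kappa_0}$. Lemma~\ref{lem:short}, and Gronwall's
inequality for $\xi-\bar\phi_0$, then give
\[
 \norm{\phi(t_1)-\bar\phi_0(t_1)}_{L^\infty}
 \lesssim h\hat\zeta^{1/2}\lesssim h_0\;.
\]
The process $\tilde X=X-X(t_1)\e^{\bar\alpha(\cdot,t_1)/\eps}$ vanishes at $t_1$
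and solves the equation in~\eqref{eq:X}, with the same $r$. As long as
$\abs{\tilde X}<(1-\eps)h\sqrt\zeta$, we have $\abs X\lesssim h\hat\zeta^{1/2}$.
The argument above, started at $t_1$, therefore applies to the exit of
$\tilde X$ from this strip, with $\theta$ multiplied by a constant. Since
$\abs{\bar a}\gtrsim1$ near $-T_0$ and $\hat\zeta/\zeta\lesssim\eps^{-1/2}$, we
have $\abs{X-\tilde X}\le\eps h\sqrt\zeta$ after time
$-T_0+C\eps\abs{\log\eps}$. Finally, the extra term $2\e^{-h^2/\sigma^2}$ fits
into~\eqref{eq:weak}, because $\alpha/(2\eps^2)\ge2$ for $t\ge t_1$.
\end{proof}

\subsubsection{Strong noise}

We first show that, while $Z$ is small, the solution cannot leave the region
where~\eqref{eq:parabola} holds before its mean has reached $-d$. We then show
that it does leave this region quickly.

\begin{lemma}[No other exit]
\label{lem:confine}
Let $\rho>0$ satisfy $2C_1\rho<d$ and $2\rho<md^2$. Suppose that
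$\phi_0(t_1)\le2d$, that
$\norm{\phi_\perp(t_1)}_{L^\infty}\vee Z^*_{t_1,t}\le\rho$, and that
$\phi_0\ge-d$ on $[t_1,t]$. Then $\phi_0<3d$ and
$\norm{\phi_\perp}_{L^\infty}\le2C_1\rho<d$ on $[t_1,t]$.
\end{lemma}

\begin{proof}
The mean $Z_0$ of $Z$ satisfies $\abs{Z_0}\le\rho<d/2$. By~\eqref{eq:mean}, the
function $p=\phi_0-Z_0$ is $\cC^1$, with
\[
 \eps\dot p=\int_\T f(\cdot,\phi)\dd x+Z_0\;,\qquad p(t_1)<\tfrac52d\;.
\]
As long as $p\le\frac52d$, both conclusions hold, the second one by
Lemma~\ref{lem:perp}. If $p$ reached $\frac52d$, then at the first such time we
would have $d<\phi<4d$ on all of $\T$. By~\eqref{eq:down}, this gives
$\eps\dot p\le-\frac12md^2+\rho<0$, a contradiction.
\end{proof}

\begin{lemma}[A bounded Lyapunov function]
\label{lem:V}
For every $b>0$, there are $\kappa>0$ and a smooth increasing function
$V:\R\to[3,4]$ such that
\[
 \tfrac12V''(y)+(b-my^2)V'(y)\le-\kappa V(y)\qquad\forall y\in\R\;.
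\]
\end{lemma}

\begin{proof}
Let $A=(b+m+1)^2/m$ and
\[
 V(y)=4-\exp\bigl\{-A\bigl(\tfrac\pi2+\arctan y\bigr)\bigr\}\;.
\]
With $n=1+y^2$, we have $nV'\ge A\e^{-\pi A}$ and $V''=-(A+2y)V'/n$. Since
$\abs y/n\le1$ and $\frac{mn}2+\frac A{2n}\ge\sqrt{mA}=b+m+1$, we get
\[
 \tfrac12V''+(b-my^2)V'
 =\Bigl[b+m-\frac yn-mn-\frac A{2n}\Bigr]V'
 \le-\frac{mn}2V'\le-\frac{mA}8\e^{-\pi A}\,V\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $V$ and $\kappa$ from Lemma~\ref{lem:V} with $b=M(1+c_1^2)$, and decrease
$\kappa$ so that $\e^\kappa\le\frac98$. If $\abs J\le\eps$, the right-hand side
of~\eqref{eq:strong} exceeds $1$. So let $J=[t_-,t_+]$ with $\abs J>\eps$, and
set
\[
 \tau=\inf\{t'\ge t_-+\eps:\norm{\phi(t')}_{L^\infty}\ge4d\}\;.
\]

Suppose that $\phi_0>-d$ on $[t_0,t]$ and $Z^*_{t_0,t}\le\eta$. Apply
Lemma~\ref{lem:short} with $t_1=t_0+\eps$. Since $\xi\le d$ by~\eqref{eq:down},
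we get $\phi_0(t_1)\le d+\cO(\eta)$ and
$\norm{\phi_\perp(t_1)}_{L^\infty}=\cO(\eta)$. For a small constant $\eta$,
Lemma~\ref{lem:confine} then shows that $\norm\phi_{L^\infty}<4d$ on $[t_1,t]$.
Therefore
\begin{equation}
\label{eq:split}
 \fP\bigl\{\phi_0>-d\text{ on }[t_0,t]\bigr\}
 \le\fP\{\tau>t_+\}+\fP\{Z^*_{t_0,t}>\eta\}\;.
\end{equation}

Let $y=\sigma^{-2/3}\phi_0$ and $\lambda=\sigma^{2/3}/\eps$.
Equation~\eqref{eq:mean} becomes
\[
 \mathrm{d}y=\lambda\beta\dd t+\sqrt\lambda\dd W_0\;,\qquad
 \beta=\sigma^{-4/3}\int_\T f(\cdot,\phi)\dd x\;.
\]
For $t'\in J$ we have $\delta+t'^2\le(1+c_1^2)\sigma^{4/3}$. Moreover
$\int_\T\phi^2\dd x\ge\phi_0^2$. Thus~\eqref{eq:parabola} gives
$\beta\le b-my^2$ on $[t_-+\eps,\tau\wedge t_+)$. By It\^o's formula and
Lemma~\ref{lem:V}, the process $\e^{\kappa\lambda t'}V(y(t'))$, started at
$t_-+\eps$ and stopped at $\tau\wedge t_+$, is a bounded supermartingale. As
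$3\le V\le4$, it follows that
\[
 \fP\{\tau>t_+\}\le\tfrac43\e^{-\kappa\lambda(\abs J-\eps)}
 \le\tfrac32\e^{-\kappa\lambda\abs J}\;.
\]
Lemma~\ref{lem:gauss} bounds the last term of~\eqref{eq:split}, and we
obtain~\eqref{eq:strong} with the constant $\kappa\wedge\kappa_0\eta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Proposition~\ref{prop:detbif},
$\min_I\bar\phi_0\asymp\hat\zeta(T_0)^{-1}\asymp\sigmac^{2/3}$. Take $t=T_0$,
$h=c\sigmac$ and $h_\perp=h\hat\zeta(T_0)^{1/2}\gtrsim h$. For a small constant
$c$, Theorems~\ref{thm:perp} and~\ref{thm:weak} apply, and
$2h_\perp<\min_I\bar\phi_0$. Outside the events they estimate (for both norms in
the first theorem), we have $\abs{\phi_0-\bar\phi_0}<h_\perp$ and
$\norm{\phi_\perp}_{L^\infty}<h_\perp$ on $I$, and hence $\phi>0$. This
proves~\eqref{eq:below}.

For~\eqref{eq:above}, fix a small constant $\rho$. We use
Lemma~\ref{lem:gauss}, and Theorem~\ref{thm:strong} with $t_0=-T_0$, $t=0$ and
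$c_1=1$. Outside an event of the stated probability, $Z^*_{-T_0,T_0}\le\rho$ and
$\phi_0$ first hits $-d$ at a time $\tau\le0$. Lemma~\ref{lem:confine} gives
$\norm{\phi_\perp(\tau)}_{L^\infty}\le2C_1\rho$. The pathwise argument in the
proof of Proposition~\ref{prop:d0} then shows that $\phi<-d_0$ on all of $\T$ at
time $\tau+\tilde c\eps\le\sigma^{2/3}$.
\end{proof}


\appendix

\section{Some standard facts}
\label{app}

\paragraph{Kolmogorov's criterion \cite[Section~1.4]{Kunita}.}
Let $Y$ be a centred Gaussian field on $[0,1]\times\T$ with
$\E\abs{Y(u,x)-Y(u',x')}^2\lesssim\abs{u-u'}^{1/2}+\abs{x-x'}$. Then $Y$ has a
version that is H\"older continuous of every order $\gamma<\frac12$ for the
distance $\abs{u-u'}^{1/2}+\abs{x-x'}$. In particular, $u\mapsto Y(u,\cdot)$ is
continuous in $\cC^\gamma(\T)$ for every $\gamma<\frac12$. For $\gamma>s$ this
space embeds in $H^s$, because
$\norm\phi_{H^s}^2\asymp\norm\phi_{L^2}^2
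+\iint\abs{\phi(x)-\phi(x')}^2\abs{x-x'}^{-1-2s}\dd x\dd x'$.

\paragraph{Fernique's theorem \cite{Fernique}, \cite[Chapter~2]{DZ}.}
If $Y$ is a centred Gaussian element of a separable Banach space $E$, then
$\E\exp(\kappa_0\norm Y_E^2)<\infty$ for some $\kappa_0>0$. By dominated
convergence, this expectation is at most $2$ for small $\kappa_0$. Markov's
inequality then gives $\fP\{\norm Y_E\ge R\}\le2\e^{-\kappa_0R^2}$ for all $R>0$.

\paragraph{The maximum principle.}
Let $v$ be a continuous mild solution of $\partial_uv=\Delta v+qv+g$, where $q$
and $g$ are continuous and $q\le K$, with $K\ge0$. The Feynman--Kac formula gives
the pointwise bound
\begin{equation}
\label{eq:max}
 \abs{v(u)}\le\e^{Ku}\bigl(\e^{u\Delta}\abs{v(0)}+u\sup\abs g\bigr)\;.
\end{equation}
If $v$ and $q$ are continuous only for $u>0$, and $v(u)\to v(0)$ in $L^2$, the
same bound follows by starting at a time $u_0>0$ and letting $u_0\to0$.

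We also recall why solutions of~\eqref{eq:SPDE} are well defined
(see~\cite[Chapter~7]{DZ}). For a continuous initial condition, $\phi-Z$ solves
a PDE with locally Lipschitz nonlinearity, and~\eqref{eq:max} rules out blow-up.
Applied to the difference of two solutions, \eqref{eq:max} extends the solution
map to initial conditions in $L^2$. The resulting solution is continuous in time
with values in $L^2$, and continuous in $(t,x)$ after the initial time.


\end{document}
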